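\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.\;}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Exact Envy-Free Allocations up to any $\mathrm{poly}(n)$ Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible goods that are envy-free up to any $k$ goods (EFkX). Our main result is that $n$ agents with additive valuations always admit a full allocation that is \emph{exactly} EFkX for a $k$ \emph{polynomial} in $n$. Specifically, $k=(10n)^{68}$ suffices, whatever the number of goods and their values. For such $k$, this raises the approximation factor $\frac{k+1}{k+2}$ of \citet{FKW26}, and its improvement by \citet{AKMV26}, to the optimal factor $1$. We prove a stronger statement: outside an exceptional set of polynomially many goods, removing any three goods from a bundle eliminates all envy towards it.
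\end{abstract}

\section{Introduction}

An allocation of indivisible goods is \emph{envy-free up to any good (EFX)} if nobody envies another agent's bundle after an arbitrary good is deleted from it \citep{CKMPSW19}. Such allocations can fail to exist for submodular valuations \citep{AMM26}. For additive valuations they exist with two \citep{PR20}, three \citep{CGM24} and four agents \citep{Four26}, and the general question is open.

Two ways of weakening the requirement have received much attention:
\begin{itemize}
\item[-] \emph{$\alpha$-EFX} asks only that an agent's own bundle be worth an $\alpha$ fraction of what remains of the other bundle. The best known factor is $1/\sqrt2$ \citep{AAA26}.
\item[-] \emph{EFkX} deletes $k$ arbitrary goods instead of one. EF2X allocations exist for restricted additive valuations \citep{ARS22} and for four agents \citep{AGS25}.
\end{itemize}
\citet{FKW26} used both relaxations at once. They showed that $\frac{k+1}{k+2}$-EFkX allocations exist in all additive instances for each $k\ge2$, and can be found in polynomial time when $k$ is fixed. \citet{AKMV26} improved the factor to
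\[
\frac{\sqrt{4k^2+1}-1}{2k}=1-\frac1{2k}+O(k^{-2}).
\]
Both factors stay below $1$ for every $k$, even with five agents. Increasing $k$ does not obviously lead to an exact guarantee, because a large bundle may contain $k$ goods that are worthless to the agent who envies it.

\subsection{Our Contribution}

We show that the approximation can be dropped as soon as $k$ is polynomially large in the number of agents.

\begin{inftheorem}
Every instance with $n$ additive agents has a full EFkX allocation for all $k\ge(10n)^{68}$.
\end{inftheorem}

The number of goods and their values are unrestricted. We know of no published result that gives exact EFkX for five or more general additive agents, unless $k$ grows with the number of goods. Our proof also shows that the dependence on $n$ comes from a single small set of goods.

\begin{inftheorem}
There are a full allocation and a set $S^*$ of fewer than $(10n)^{68}$ goods such that no bundle is envied once any three of its goods outside $S^*$ are removed.
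\end{inftheorem}

These results have two limitations. They concern existence, and we do not claim a polynomial-time algorithm. They also leave the known factors unchanged when $k<(10n)^{68}$; in particular, we do not settle whether a constant $k$ suffices. We have not optimized the exponent.

\subsection{An overview of our techniques}

We first put the most valuable goods of all the agents into one bundle, and apply the charity argument of \citet{CKMS21} to the other goods. If fewer than $n$ goods stay unallocated, they join this small bundle and we are done. Otherwise nobody envies it. In that case, a sequence of auctions places the valuable goods for good and releases a \emph{reserve}: a fractional bundle that each agent values far more than any single remaining good.

The reserve serves as money. With it we build a fractional envy-free allocation in which the agents form \emph{groups}. Members of a group nearly agree on the value of each good in their bundles, apart from the valuable goods and some \emph{waste}, which is collected in one bundle. Agents of different groups prefer their own bundles by a definite margin. We then round this allocation, and repair each group by Envy Cycle Elimination, keeping the bundle with the waste unenvied.

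The main difficulty is to lose only polynomial factors. Finding the groups by a pigeonhole search for a gap between ``similar'' and ``dissimilar'' pairs of agents would cost a factor exponential in $n$. We avoid this by setting a separate threshold for each good (Lemma~\ref{lem:groups}). The reserve may also have to grow an unbounded number of times, so we charge each repair to the part of the reserve that the affected agent gained most recently (Lemma~\ref{lem:trim}).

\subsection{Further Related Work}

EFX can be achieved by leaving fewer than $n$ goods unallocated \citep{CKMS21}, and $(1-\eps)$-EFX by leaving $O(\sqrt{n/\eps})$ goods \citep{Siv26}. For special valuation classes, \citet{KSS24} obtain EF2X by placing the leftovers of a partial EFX allocation. Turning disagreement into a margin that survives later changes is a familiar idea in cake cutting \citep{BT95}. Related ideas give envy-free allocations when goods have many copies \citep{GMV23,GMP25}. Using a divisible resource to offset envy over indivisible goods was studied by \citet{BLLLL21}. Our last step builds on the observation of \citet{PR20} that Envy Cycle Elimination \citep{LMMS04} yields EFX when it follows a common decreasing order of the goods.

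\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of goods. Agent $i$ has an additive valuation $v_i$ with $v_i(g)\ge0$ for all $g\in M$. A \emph{partial allocation} $\X=(X_1,\dots,X_n)$ consists of disjoint subsets of $M$. The goods that it omits form the \emph{pool}, and $\X$ is \emph{full} if the pool is empty. Its \emph{envy graph} has an edge $(i,j)$ whenever $v_i(X_j)>v_i(X_i)$.

\begin{definition}[$\alpha$-EFkX]
$\X$ is \emph{$\alpha$-EFkX} if $v_i(X_i)\ge\alpha\, v_i(X_j\setminus Y)$ for all $i,j\in N$ and all $Y\subseteq X_j$ with $|Y|=k$. We write EFkX when $\alpha=1$.
\end{definition}

\begin{definition}[EF3X outside a set]
$\X$ is \emph{EF3X outside $S^*\subseteq M$} if $v_i(X_i)\ge v_i(X_j\setminus Y)$ for all $i,j\in N$ and all $Y\subseteq X_j\setminus S^*$ with $|Y|=3$.
\end{definition}

Such an allocation is EFkX for every $k\ge|S^*|+3$.

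\paragraph{Fractional bundles}
A \emph{fractional bundle} is a nonnegative vector $F=(F_g)_{g\in M}$, with value $v_i(F)=\sum_gF_gv_i(g)$. It \emph{contains} $g$ if $F_g>0$. We identify sets with their indicator vectors, compare vectors coordinatewise, and write $F|_D$ for the restriction of $F$ to a set $D$. If agent $i$ holds $F_i$, her \emph{slack} towards $F_j$ is $v_i(F_i)-v_i(F_j)$. An assignment of bundles to agents is \emph{envy-free} if all slacks are nonnegative.

\subsection{Useful Lemmas}

The first lemma is the standard longest-path construction of envy-free payments \citep{Ara95,HS19}, with a bundle $Z$ in the role of money.

\begin{lemma}[Subsidies]\label{lem:subsidy}
Let each agent $i$ of a set $A$ hold a fractional bundle $F_i$. Suppose that $v_i(Z)>0$, $e_i\ge0$ and $v_i(F_j)-v_i(F_i)\le e_iv_i(Z)$ for all $i,j\in A$. Then there are numbers $0\le x_j\le\sum_{i\in A}e_i$ such that the bundles $F_j+x_jZ$ have an envy-free assignment to $A$.
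\end{lemma}

\begin{proof}
Put $c_{ij}=(v_i(F_j)-v_i(F_i))/v_i(Z)\le e_i$. Choose a permutation $\pi$ maximizing $\sum_ic_{i\pi(i)}$; the maximum is nonnegative. Give the arc $(i,l)$ weight $c_{i\pi(l)}-c_{i\pi(i)}$. No cycle has positive weight. Let $x_{\pi(i)}$ be the largest weight of a path, possibly empty, that starts at $i$. Then $c_{i\pi(i)}+x_{\pi(i)}\ge c_{i\pi(l)}+x_{\pi(l)}$, so $\pi$ is envy-free. If $P$ is the set of tails of the arcs of a path, its weight is at most
\[
\sum_{i\in P}e_i-\sum_{i\in P}c_{i\pi(i)}\le\sum_{i\in P}e_i+\sum_{i\notin P}c_{i\pi(i)}\le\sum_ie_i.\qedhere
\]
\end{proof}

We use the following special case of the existence theorem for unit-demand markets.

\begin{theorem}[\citealp{CK81,DG85}]\label{thm:market}
Consider finitely many buyers and objects. Buyer $i$ has utility $f_{ij}(y)$ for buying object $j$ at price $y$, where $f_{ij}$ is affine and strictly decreasing, and utility $t_i$ for buying nothing. There are nonnegative prices and a partial matching of buyers to objects such that every buyer gets a best option and every unsold object has price $0$.
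\end{theorem}

\begin{lemma}[Auction]\label{lem:auction}
In Theorem~\ref{thm:market}, let there be $n$ buyers and $n-1$ objects. Suppose that at zero prices the objects can be given to $n-1$ distinct buyers, each of whom gets a best option. Then there is an equilibrium in which every object is sold.
\end{lemma}

\begin{proof}
Take an equilibrium in which as many buyers as possible have their original objects. If an object is unsold, its price is $0$. No price is negative, so it is still a best option for its original owner. Moving her to it releases at most one object. She was indifferent between that object and her original one, so it too has price $0$. We obtain an equilibrium with one more buyer at her original object, a contradiction.
\end{proof}

\section{Exact EFkX allocations}

\begin{theorem}\label{thm:main}
Every additive instance with $n$ agents has a full allocation that is EF3X outside a set of at most $(10n)^{68}-3$ goods. In particular, it has a full EFkX allocation for every $k\ge(10n)^{68}$.
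\end{theorem}

We may assume that $n\ge2$ and $|M|>(10n)^{68}-3$. We may also assume that all values are positive. Indeed, there are finitely many choices of an allocation and an exceptional set, and the required inequalities are preserved under limits. Throughout, let
\[
\zeta=\frac1{10n},\qquad\Lambda=\zeta^{-64},\qquad\ell=2n^2\Lambda.
\]
Let $T$ be the union of the agents' sets of $n\ell$ favorite goods, and let $E$ be the union of their sets of $\ell$ favorite goods in $M\setminus T$. Put $S=T\cup E$, $M'=M\setminus S$ and $\mu_i=\max_{g\in M'}v_i(g)$. Then $|S|\le3n^4\Lambda$, so $|S|+n\le(10n)^{68}-3$. Since $|E|\le n\ell$, every agent $i$ has
\begin{equation}\label{eq:top}
v_i(T)\ge v_i(E)\ge\ell\mu_i.
\end{equation}

The proof has four parts.
\begin{enumerate}[leftmargin=*]
\item We either finish at once, or allocate $S$ and create a reserve (Section~\ref{sec:reserve}).
\item We move into the reserve the parts of each bundle on which its owner disagrees most with the other agents (Section~\ref{sec:trim}).
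\item We spend the reserve, separating the agents into groups (Section~\ref{sec:spend}).
\item We round to an allocation that is EF3X outside $S$ (Section~\ref{sec:round}).
\end{enumerate}

\subsection{Creating a Reserve}\label{sec:reserve}

The next proof adapts the exchange argument of \citet{CKMS21} to the presence of a bundle that may not be altered.

\begin{lemma}\label{lem:dichotomy}
Either the conclusion of Theorem~\ref{thm:main} holds, or there is a partial allocation in which one agent holds $S$, the others hold subsets $X_1,\dots,X_{n-1}$ of $M'$, and the utility $u_i$ of every agent $i$ satisfies
\[
u_i\ge v_i(S)\qquad\text{and}\qquad v_i(S)-\mu_i\le\max_{j\le n-1}v_i(X_j)\le u_i+\mu_i.
\]
\end{lemma}

\begin{proof}
Call a partial allocation \emph{admissible} if one agent holds exactly $S$, the other agents, called \emph{ordinary}, hold subsets of $M'$, and nobody strictly prefers a proper subset of an ordinary bundle to her own bundle. Leaving the ordinary bundles empty is admissible. Choose an admissible allocation with the largest sum of utilities, and let $o$ be the holder of $S$.

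If the pool has fewer than $n$ goods, give them to $o$. The result is EF3X outside her new bundle, which proves the theorem. So assume that the pool has at least $n$ goods.

The envy graph is acyclic, as rotating the bundles along a cycle would increase the sum. Call an unenvied ordinary agent a \emph{root}, and choose distinct pool goods $g_s$ for the roots $s$. Root $s$ strictly prefers $X_s\cup\{g_s\}$ to her bundle $X_s$. Let $Z_s$ be an inclusion-minimal subset of $X_s\cup\{g_s\}$ that some agent $c(s)$ strictly prefers to her own bundle. Let $U$ be the set of agents reachable from roots, and partition $U$ into out-trees of the envy graph, one for each root.

Suppose that roots exist and that $c(s)\in U$ for all of them. The map sending $s$ to the root of the tree containing $c(s)$ has a cycle. For each $s$ on this cycle, give $Z_s$ to $c(s)$, and let each earlier agent on the tree path to $c(s)$ take her successor's old bundle. These paths lie in distinct trees. They start at exactly the roots on the cycle, whose bundles are therefore released. The new allocation is admissible and has a larger sum, a contradiction.

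Hence some agent $a\notin U$ is ordinary or equals $c(s)$ for a root $s$. She is reachable from a source of the envy graph, which can only be $o$. Thus $u_i\ge v_i(S)$ for all $i$. If $a\ne o$, then $o$ envies an ordinary bundle. If $a=o$, then $o=c(s)$ and $v_o(X_s)+\mu_o>v_o(S)$. This gives the lower bound on the maximum for $o$, and an ordinary agent gets it from her own bundle. The upper bound follows from admissibility.
\end{proof}

From now on we assume the second alternative.

\begin{lemma}\label{lem:reserve}
There are a partition $C_1,\dots,C_n$ of $S$ and fractional bundles $B_1,\dots,B_n,R$ with sum $M'$ such that, for all $i,j\in N$,
\[
v_i(C_j+B_j)\le v_i(C_i+B_i)+\mu_i\qquad\text{and}\qquad v_i(R)\ge\Lambda\mu_i.
\]
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:dichotomy}, and define \emph{capped values} $a_{ij}=\min\{v_i(X_j),u_i\}$. The sets $X_j$ are nonempty, so $a_{ij}>0$. Also $v_i(X_j)-\mu_i\le a_{ij}\le v_i(X_j)$, and every agent $i$ has a $j$ with $a_{ij}\ge v_i(S)-\mu_i$. We shrink the bundles $X_j$ in three steps.

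\paragraph{Step 1: a first auction}
Apply Lemma~\ref{lem:auction} with $f_{ij}(y)=(1-y)a_{ij}$ and $t_i=v_i(T)$. The ordinary agents satisfy its hypothesis. Every bundle is sold, at a price $y_j<1$. The agent $o$ who buys nothing has $(1-y_j)a_{oj}\le v_o(T)$ for all $j$. For a suitable $j$, \eqref{eq:top} therefore gives
\begin{equation}\label{eq:outsider}
v_o(y_jX_j)\ge y_ja_{oj}\ge v_o(S)-\mu_o-v_o(T)\ge\Lambda\mu_o.
\end{equation}
Call the other agents \emph{insiders}, and number them so that insider $j$ bought bundle $j$. Put $a'_{ij}=(1-y_j)a_{ij}$. For an insider $i$, put $u'_i=a'_{ii}$. Then $a'_{ij}\le u'_i$ and $u'_i\ge v_i(T)\ge v_i(E)$.

\paragraph{Step 2: selling $E$ to the insiders}
Let $\rho_i=v_i/u'_i$. For each insider $l$, hold $2\Lambda$ rounds with minimum price $p=\mu_l/(2u'_l)$. In a round, apply Theorem~\ref{thm:market} to the insiders and the unsold goods of $E$, with $f_{ig}(y)=\rho_i(g)-p-y$ and $t_i=0$. A buyer pays $p$ plus the equilibrium price.

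All rounds together sell at most $2\Lambda(n-1)^2<\ell$ goods. So some good of $E$ worth at least $\mu_l$ to $l$ is unsold throughout, and it offers her positive utility in each of her rounds. She therefore buys a good in each of them, and pays at least $\Lambda\mu_l/u'_l$ in total. After all rounds, sell each remaining $g\in E$ to an insider maximizing $\rho_i(g)$, at a price equal to that maximum.

Let $H_j$ be the set bought by $j$, and $x_j$ her total payment. In each round, and in each final sale, every insider likes her own outcome at least as much as anybody else's, and at least as much as buying nothing. Summing gives
\[
\rho_i(H_i)-x_i\ge\max\{0,\ \rho_i(H_j)-x_j\}.
\]
In particular $x_i\le\rho_i(E)\le1$. Replace bundle $j$ by $H_j+(1-x_j)(1-y_j)X_j$. Its capped value for insider $i$ is
\[
v_i(H_j)+(1-x_j)a'_{ij}\le u'_i\bigl(1+\rho_i(H_j)-x_j\bigr)\le u'_i\bigl(1+\rho_i(H_i)-x_i\bigr),
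\]
with equality when $j=i$. Thus, in capped values, no insider envies another, and each has utility at least $u'_i\ge v_i(T)$. The portion that insider $l$ gives up satisfies
\begin{equation}\label{eq:insider}
v_l\bigl(x_l(1-y_l)X_l\bigr)\ge x_lu'_l\ge\Lambda\mu_l.
\end{equation}

\paragraph{Step 3: a second auction}
Apply Lemma~\ref{lem:auction} to all $n$ agents, with $f_{ij}(y)=v_i(H_j)+(1-x_j-y)a'_{ij}$ and $t_i=v_i(T)$. The insiders satisfy its hypothesis. Let $y'_j$ be the prices. Each bundle is sold and $v_i(H_j)\le t_i$ for all $i$, so $1-x_j-y'_j\ge0$.

The buyer of bundle $j$ receives $H_j$ as her part of $S$, together with $(1-x_j-y'_j)(1-y_j)X_j$. The remaining agent receives $T$ alone. There is no envy in capped values, so the true envy of agent $i$ is at most $\mu_i$. Let $R$ be the unassigned part of $M'$. It includes the portions in \eqref{eq:outsider} and \eqref{eq:insider}.
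\end{proof}

We call $R$ the \emph{reserve}. The sets $C_j$ will never be altered, although they may change owners along with the rest of their bundles.

\subsection{Trimming the Bundles}\label{sec:trim}

We will remove envy by adding \emph{loans} $L_j$ to the bundles. Loans are not deducted from the reserve, so goods are temporarily overused. This is settled in Section~\ref{sec:spend}. Put $\sigma=\zeta^{11}$ and $\eta=\zeta^3$.

\begin{lemma}\label{lem:trim}
One can move parts of $B_1,\dots,B_n$ into $R$, and choose loans $L_j\le\frac14\zeta^8R$, so that the bundles $C_j+B_j+L_j$ have an envy-free assignment with the following property. Number the bundles by their owners, scale the valuations so that $v_i(R)=1$ for all $i$, and define
\[
\dist(i,j)=\sum_gR_g\,|v_i(g)-v_j(g)|.
\]
Then, for every good $g$ contained in $B_j$ and every agent $i$:
\begin{enumerate}[label=(\roman*)]
\item $v_i(g)\le(4/\sigma)\,v_j(g)$;
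\item if $\dist(i,j)<\eta\sigma/4$, then $|v_i(g)-v_j(g)|\le\eta\,v_j(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:subsidy} with $Z=R$ and $e_i=1/\Lambda$. This gives an envy-free assignment with loans at most $(n/\Lambda)R$.

Each agent $o$ keeps a \emph{checkpoint} $R^o$ and an \emph{account} $Z_o$, both initially equal to $R$. She also places marks on bundles, and a mark stays with its bundle when the owner changes. As long as some agent $o$ holds a bundle $j$ that does not carry her mark, do the following.
\begin{enumerate}[leftmargin=*]
\item For each $i\ne o$ in turn, order the goods of $B_j$ by the ratio $v_i(g)/v_o(g)$. Move two portions of $B_j$ into $R$, one from each end of the order, each worth $\sigma v_o(Z_o)$ to $o$. If not enough remains, move all of $B_j$. Agent $o$ then marks bundle $j$.
\item Only $o$ can now be envious, and by at most $2n\sigma v_o(Z_o)$. Apply Lemma~\ref{lem:subsidy} with $Z=Z_o$, $e_o=2n\sigma$ and $e_i=0$ for $i\ne o$. Add the subsidies to the loans.
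\item For every agent $i$ with $v_i(R)\ge2v_i(R^i)$, set $Z_i\gets R-R^i$, then $R^i\gets R$, and erase all her marks.
\end{enumerate}
A checkpoint at least doubles in value whenever it changes, and its value is at most $v_i(M')$. Each account is used at most $n$ times before it is replaced. Hence the process terminates.

The successive accounts of agent $o$ sum to $R^o\le R$. Each final loan is therefore at most
\[
\bigl(n/\Lambda+n\cdot n\cdot2n\sigma\bigr)R\le\tfrac14\zeta^8R.
\]
At termination we also have $v_o(Z_o)\ge v_o(R^o)/2\ge v_o(R)/4$ for every $o$.

Now let $B_j$ contain $g$ at termination, and let $i\ne j$; the case $i=j$ is trivial. The owner $j$ marked this bundle using her current account, and $B_j$ has only shrunk since then. So there are portions $D^+,D^-\le R$, each worth at least $\sigma/4$ to $j$ after scaling, such that the ratio $v_i/v_j$ is at least that of $g$ throughout $D^+$, and at most that of $g$ throughout $D^-$. Consequently
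\[
\frac{v_i(g)}{v_j(g)}\le\frac{v_i(D^+)}{v_j(D^+)}\le\frac4\sigma.
\]
If the ratio of $g$ exceeds $1+\eta$, then $\dist(i,j)\ge\eta v_j(D^+)\ge\eta\sigma/4$. If it is below $1-\eta$, then $D^-$ gives the same bound.
\end{proof}

From now on $R$ and the scaling $v_i(R)=1$ are fixed. The reserve has only grown, so
\begin{equation}\label{eq:small}
v_i(g)\le\delta:=\zeta^{64}\qquad\text{for all }i\in N,\ g\in M'.
\end{equation}

\subsection{Spending the Reserve}\label{sec:spend}

Put $\theta=\zeta^{27}$ and $\eps=2n\eta=1/(500n^2)$. For a set $A$ of agents, let $q_A(g)=\max_{i\in A}v_i(g)$.

Join two agents if their distance is less than $\zeta^{15}$, and call the connected components \emph{classes}. Two agents of one class have distance less than $n\zeta^{15}<\eta\sigma/4$, so Lemma~\ref{lem:trim}(ii) applies to them.

We refine the classes with the help of thresholds $\tau_g$, $g\in M'$. Agent $i$ is \emph{eligible} for $g$ if $v_i(g)\ge\tau_g$. Define
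\[
\Theta=\sum_gR_g\tau_g,\qquad
\Delta(i,j)=\{g\in M':\ (1-\eta)v_i(g)\ge\tau_g\ \text{ and }\ v_j(g)<(1-2\eta)v_i(g)\}.
\]

\begin{lemma}\label{lem:groups}
There are thresholds $\tau_g\ge\theta\max_iv_i(g)$ and a partition of each class into \emph{groups} such that:
\begin{enumerate}[label=(\roman*)]
\item $\Theta\le9n\theta$;
\item if some member of a group $A$ is eligible for $g$, then $v_i(g)\ge(1-\eps)q_A(g)$ for all $i\in A$;
\item any two agents in the same class but in different groups can be named $i,j$ so that $v_i(R|_{\Delta(i,j)})\ge\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with singleton groups and $\tau_g=\theta\max_iv_i(g)$, so that $\Theta\le n\theta$. While a pair $\{i,j\}$ violates (iii), merge their groups and update the thresholds in two stages. First raise $\tau_g$ to $v_i(g)$ on $\Delta(i,j)$, and to $v_j(g)$ on the disjoint set $\Delta(j,i)$. This adds less than $2\theta$ to $\Theta$. Then multiply all thresholds by $1+1/n$. There are fewer than $n$ merges, so in the end (iii) holds and $\Theta\le(1+1/n)^n\cdot3n\theta\le9n\theta$.

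For (ii), note that the pairs which caused the merges form a spanning tree of each group. Let $\{i,j\}$ be a tree edge, and let $\tau'$ denote the thresholds between the two stages of its update. For both orders of the pair and every $g$,
\begin{equation}\label{eq:edge}
(1-\eta)v_i(g)\ge\tau'_g\quad\Longrightarrow\quad v_j(g)\ge(1-2\eta)v_i(g).
\end{equation}
Otherwise $g$ belonged to $\Delta(i,j)$ before the update, and then $\tau'_g=v_i(g)$, contradicting the premise.

Now suppose that $q_A(g)\ge\tau_g$ for the final thresholds. For every tree edge,
\[
\tau'_g\le\frac{q_A(g)}{1+1/n}\le(1-\eps)q_A(g)\le(1-2\eta)^nq_A(g).
\]
Walk along the tree from a member attaining $q_A(g)$. By induction, the premise of \eqref{eq:edge} holds at every step, and a member reached after $h\le n-1$ steps values $g$ at least $(1-2\eta)^hq_A(g)\ge(1-\eps)q_A(g)$.
\end{proof}

We aim for fractional bundles $F_1,\dots,F_n,W$ with sum $M'$. After renumbering, agent $j$ holds $C_j+F_j$, and one agent also holds the \emph{waste} $W$.

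\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Desired properties of the fractional allocation}
\begin{enumerate}[label=(\alph*),topsep=4pt,itemsep=1pt]
\item It is envy-free, and every agent has slack at least $10\zeta^{33}$ towards each bundle held outside her group.
\item If $j$ is in group $A$ and $F_j$ contains $g$, then $v_i(g)\ge(1-\eps)q_A(g)$ for all $i\in A$, and $v_i(g)\le\zeta^{-27}q_A(g)$ for all $i\in N$.
\item $v_j(F_j)\ge1/(8n)$ for every agent $j$.
\end{enumerate}
\end{minipage}}

\begin{lemma}\label{lem:spend}
There is a fractional allocation with Properties (a)--(c).
\end{lemma}

\begin{proof}
We start from the envy-free assignment of Lemma~\ref{lem:trim}.

\paragraph{Step 1: separating the classes}
Take each unordered pair $\{i,j\}$ of agents from different classes. Let $D$ be the restriction of $R$ to the goods with $v_i(g)>v_j(g)$. Since $v_i(R)=v_j(R)$,
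\[
v_i(D)-v_j(D)=\tfrac12\dist(i,j)\ge\tfrac12\zeta^{15}.
\]
Let $p=(v_i(D)+v_j(D))/2\le1$. For every agent $l$, add $\zeta^{10}D$ to her loan if $v_l(D)\ge p$, and add $\zeta^{10}pR$ otherwise. Everybody receives the addition that she prefers, so no slack decreases. The two slacks between $i$ and $j$ grow by at least $\zeta^{25}/4$. Over all pairs, each loan grows by at most $n^2\zeta^{10}R$.

\paragraph{Step 2: placing the waste}
Let $W$ be the restriction of $R$ to the goods for which nobody is eligible. Then $v_i(W)\le\Theta$ for all $i$. Add $W$ to one bundle, apply Lemma~\ref{lem:subsidy} with $Z=R$ and $e_i=\Theta$, and add the subsidies to the loans.

Each bundle gains at most $(n+1)\Theta\le0.135\,\zeta^{25}$ in any agent's valuation. So every agent still prefers her former bundle by at least $\zeta^{25}/10$ to each bundle formerly held in another class. The new envy-free assignment thus keeps every bundle within its class, and slacks between classes are at least $\zeta^{25}/10$. Renumber the bundles by their new owners.

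\paragraph{Step 3: distributing the rest of the reserve}
We divide $R-W$ into \emph{lots}. A lot $(g,a,p)$ is an amount $a$ of good $g$ together with a price $p$.

For each pair in the same class but in different groups, named $i,j$ as in Lemma~\ref{lem:groups}(iii), choose $D\le n^{-2}R|_{\Delta(i,j)}$ with $v_i(D)=\theta/n^2$. For each $g$ contained in $D$, create the lot $(g,D_g,(1-\eta)v_i(g))$. All these lots together use at most $R/2$. For each good $g$ with an eligible agent, what remains of $R_g$ forms its \emph{main lot}, with price $\tau_g$.

Consider a lot $(g,a,p)$, and let $s\ge1$ be the number of agents who value $g$ at least $p$. Give each of them an amount $a/s$ of $g$. They are all eligible, since $p\ge\tau_g$. Add $(ap/s)R$ to the loan of every other agent. Again everybody receives the addition that she prefers.

In a lot created for the pair $i,j$, both $v_i(g)-p$ and $p-v_j(g)$ are at least $\eta v_i(g)$. So these lots increase both slacks between $i$ and $j$ by at least
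\[
\eta\theta/n^3=1000\,\zeta^{33}.
\]
The sum of $ap$ over all lots is at most $\Theta+\theta$. Altogether, the loans now satisfy
\[
L_j\le\bigl(\tfrac14\zeta^8+n^2\zeta^{10}+n\Theta+\Theta+\theta\bigr)R\le\zeta^8R.
\]

\paragraph{Step 4: settling the loans}
Delete from each $L_i$ the goods for which $i$ is not eligible. This costs agent $i$ at most $\zeta^8\Theta$, and deletions from other bundles only help her.

For each good $g$ with an eligible agent, let $r_g\le\zeta^8R_g$ be the average amount of $g$ in the loans of the eligible agents. Each of them has a share $b_g\ge R_g/(2n)$ of the main lot of $g$. Reduce this share to $b_g-r_g$. Every good is now allocated exactly once.

After this reduction, the main lot of $g$ and the loans given for it in Step~3 contribute at least $-r_g\tau_g$ to any slack. Indeed, the contribution to the slack of $i$ towards $j$ can be negative only if $i$ is eligible and $j$ is not, and then it is $(b_g-r_g)v_i(g)-b_g\tau_g\ge-r_g\tau_g$.

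The deletions and reductions therefore weaken our lower bounds on the slacks by at most $2\zeta^8\Theta\le2\zeta^{34}$. All slacks are at least $-2\zeta^{34}$, and those between groups are at least $999\,\zeta^{33}$.

\paragraph{Step 5: removing envy inside the groups}
For a group $A$, let $Z_A$ be the restriction of $R$ to the goods for which all its members are eligible. By Lemma~\ref{lem:groups}(ii), these include every good that some member values at least $2\tau_g$. Hence $v_i(Z_A)\ge1-2\Theta\ge1/2$ for $i\in A$. Every bundle of the group includes $(1/(2n)-\zeta^8)Z_A$ from the main lots.

Apply Lemma~\ref{lem:subsidy} to $A$, with $Z=Z_A$ and $e_i=4\zeta^{34}$, and subtract from the resulting coefficients their average. The subtraction preserves envy-freeness inside $A$, and makes the coefficients sum to zero. They have absolute value at most $4n\zeta^{34}\le\zeta^{33}$. So the transfers are feasible, and every bundle retains at least $Z_A/(4n)$, which gives (c). No bundle changes by more than $\zeta^{33}$ in anybody's valuation, and each agent ends with her favorite bundle of her group. This gives (a).

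\medskip
It remains to check (b). Here $F_j$ is the bundle of $j\in A$ without $C_j$ and $W$, and its goods are of two kinds. A good from the loans, the lots or $Z_A$ has an eligible agent in $A$. For such a good, (b) follows from Lemma~\ref{lem:groups}(ii) and from $q_A(g)\ge\tau_g\ge\theta\max_iv_i(g)$. Any other good comes from the trimmed part $B_o$, where $o$ owned this bundle in Lemma~\ref{lem:trim}. Bundles have stayed within their classes, so $A$ lies in the class of $o$. By that lemma, the members of $A$ value $g$ between $(1-\eta)v_o(g)$ and $(1+\eta)v_o(g)$, and every agent values it at most $4\zeta^{-11}v_o(g)$. These bounds imply (b).
\end{proof}

\subsection{From a Fractional to an Integral Allocation}\label{sec:round}

\begin{lemma}\label{lem:round}
If a fractional allocation has Properties (a)--(c), then there is a full allocation that is EF3X outside $S$.
\end{lemma}

\begin{proof}
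Consider the polytope of fractional divisions of $M'$ into $n+1$ parts that have the same values as $F_1,\dots,F_n,W$ for every agent, and whose supports lie within the respective supports. A vertex has at most $|M'|+n(n+1)$ nonzero coordinates, so it splits at most $n(n+1)\le2n^2$ goods. Give each split good to one of the parts containing it.

The allocation is now integral, and (b) still holds. By \eqref{eq:small}, the value of each part, and of each whole bundle, has changed by at most $2n^2\delta$. Let $w_i$ be the present utility of agent $i$. She values every bundle at most $w_i+4n^2\delta$.

We repair each group $A$ separately. Write $q=q_A$, extended additively to sets, and let $Q=\zeta^{60}$. Declare one bundle of $A$ \emph{special}, choosing the one with the waste if $A$ holds it.

\paragraph{The repair}
Order the goods of $\bigcup_{j\in A}F_j$ by decreasing $q$. Let the \emph{tail} be a final segment of this order with $q$-value in $[Q-\delta,Q]$. From each $F_j$ with $j\in A$, remove its tail goods, and then further goods if needed, so that the removed $q$-value lies in $[Q-\delta,Q]$. Property~(c) makes this possible.

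We return the removed goods one at a time, following the order. Bundles keep their indices when they change owners. Let $x_j$ be the $q$-value returned to bundle $j$ so far. While good $g$ is being handled, every agent \emph{perceives} the special bundle as worth its true value plus a bonus $q(g)$, and perceives the other bundles correctly. Rotate bundles along cycles of perceived envy inside $A$ until none is left. Then take a bundle with the smallest $x_j$, follow envy edges backwards from it to an unenvied bundle, and add $g$ to that bundle. After the last good, set the bonus to zero.

\paragraph{Every bundle receives a tail good}
Put $\beta=5n^2\delta+\eps Q$. At any time, agent $i\in A$ perceives bundle $j$ of the group as worth at most
\[
w_i+4n^2\delta-(1-\eps)(Q-\delta)+x_j+\delta\ \le\ w_i-Q+x_j+\beta.
\]
Let $s_i\ge0$ be the amount by which her perceived utility falls short of the right-hand side for her own bundle. The sum of the true utilities in $A$ is at least $\sum_{i\in A}(w_i-Q)+(1-\eps)\sum_jx_j$. This holds initially, it is preserved when a good is added, and rotations only increase the sum. Since $\sum_jx_j\le nQ$,
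\[
\sum_{i\in A}s_i\le n\beta+\eps nQ\le\frac{Q}{200n}-\delta.
\]
If the owner $i$ of bundle $j$ envies bundle $j'$, then $x_j<x_{j'}+s_i$. Summing along the envy path shows that the bundle receiving $g$ has $x_j\le\min_{j'}x_{j'}+Q/(200n)$ after receiving it. Hence the numbers $x_j$ never differ by more than $Q/(200n)$. In particular, they are always at most $2Q$.

The tail goods are returned last, and they raise the average of the $x_j$ by at least $(Q-\delta)/n>Q/(100n)$. So every bundle receives at least one of them.

\paragraph{Envy inside the group}
An agent's perceived utility decreases only when she holds the special bundle and the bonus is lowered.

Consider the last good $g$ added to the special bundle. Just before the addition, this bundle was unenvied even with the bonus $q(g)\ge v_i(g)$. So every member's perceived utility was at least her true value for its final contents. This remains so, since an agent whose perceived utility decreases is holding that very bundle. Thus no member of $A$ envies the special bundle in the end.

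Now let $X_j$ be another final bundle of the group, and $g$ the last good added to it. When $g$ was added, the perceived utility of each $i\in A$ was at least $v_i(X_j\setminus\{g\})$. It has since decreased by at most $q(g)$. So her final envy towards $X_j$ is at most $2q(g)$. The good $g$ belongs to the tail, and all tail goods were removed and returned in order. Hence every $h\in X_j\setminus S$ has $q(h)\ge q(g)$. By (b), any three such goods are worth at least $3(1-\eps)q(g)\ge2q(g)$ to $i$, so removing them eliminates her envy.

\paragraph{Envy between groups}
The initial rounding reduces a slack by at most $4n^2\delta$. Every agent $i$ ends with utility at least $w_i-Q-\delta$. By (b), the repair increases her value for a bundle of another group by at most $2Q\zeta^{-27}=2\zeta^{33}$. These three losses total less than $3\zeta^{33}$, so by (a) there is no envy between groups.
\end{proof}

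\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the first alternative of Lemma~\ref{lem:dichotomy} holds, we are done. Otherwise, Lemmas~\ref{lem:reserve}--\ref{lem:spend} produce a fractional allocation with Properties (a)--(c). Lemma~\ref{lem:round} turns it into a full allocation that is EF3X outside $S$, and $|S|\le(10n)^{68}-3$.
\end{proof}

\section{Future Work}

The main open question is whether exact EFkX allocations exist for some $k$ independent of $n$, ideally $k=2$. Our construction needs a large $k$ only because it does not control how the agents value the individual goods of the exceptional set. A bound linear in $n$ seems to require such control already. It is also open whether the guarantee of Theorem~\ref{thm:main} can be achieved in polynomial time; the first obstacle is the extremal choice in Lemma~\ref{lem:dichotomy}.

\end{document}
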